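# Categorical local Langlands for $\mathrm{GL}_n$ at parameters of Langlands–Shahidi type via constant terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zou's theorem that the categorical local Langlands conjecture for $\mathrm{GL}_n$ holds over the locus of parameters of Langlands–Shahidi type, with rational, torsion and integral coefficients. The explicit computation of Hecke operators is replaced by one exact triangle, obtained by cutting a projective space into a linear subspace and its complement. We also show that the equivalence is $t$-exact for every coefficient ring.

## 1. Introduction

Fix a finite extension $E/\mathbb Q_p$ with residue field $\mathbb F_q$ and Weil group $W_E$, and a prime $\ell\ne p$. Put $\Lambda_0=\mathbb Z_\ell[\sqrt q,\mu_{p^\infty}]\subset\overline{\mathbb Q}_\ell$, and let $\Lambda$ be a $\Lambda_0$-algebra.

Fargues and Scholze [FS] propose to upgrade the local Langlands correspondence for $\mathrm{GL}_n(E)$ to an equivalence of categories. On one side are sheaves on the stack $\mathrm{Bun}_n$ of rank $n$ bundles on the Fargues–Fontaine curve. On the other are coherent sheaves on the stack $\mathrm{Par}_n$ of $n$-dimensional representations of $W_E$. They construct an action $*$ of perfect complexes on $\mathrm{Par}_n$ on $\mathcal D(\mathrm{Bun}_n,\Lambda)$, and conjecture that there is an equivalence
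$$\operatorname{IndCoh}^{\rm qc}_{\rm Nilp}(\mathrm{Par}_{n,\Lambda})\simeq\mathcal D(\mathrm{Bun}_n,\Lambda)$$
compatible with this action. It should send $\mathcal O$ to the sheaf $\mathcal W$ obtained by extending the Gelfand–Graev representation by zero from the trivial bundle.

Both sides can be localized over the coarse moduli space $Z_n$ of $\mathrm{Par}_n$. For an open $V\subset Z_n$, let $\mathrm{Par}_V$ be its preimage and put
$$\mathcal D^V(\mathrm{Bun}_n,\Lambda)=\mathcal D(\mathrm{Bun}_n,\Lambda)\otimes_{\operatorname{QCoh}(Z_n)}\operatorname{QCoh}(V).$$
A semisimple parameter $\varphi=\varphi_1\oplus\dots\oplus\varphi_r$, with each $\varphi_c$ irreducible, is *of Langlands–Shahidi type* [HL] if
$$\varphi_c\not\cong\varphi_{c'}\quad\text{and}\quad\varphi_c\not\cong\varphi_{c'}(1)\qquad\text{for all }c\ne c'.$$
These parameters form an open subscheme $\mathrm{LSt}\subset Z_n$. We reprove the following theorem of Zou [Zou25, Theorems 1.3 and 6.2].

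**Theorem 1.1.** *Let $V\subset\mathrm{LSt}$ be open. Acting on $\mathcal W$ defines an $\operatorname{IndPerf}(\mathrm{Par}_{V,\Lambda})$-linear equivalence*
$$\mathbb L^V\colon\operatorname{IndPerf}^{\rm qc}(\mathrm{Par}_{V,\Lambda})\xrightarrow{\ \sim\ }\mathcal D^V(\mathrm{Bun}_n,\Lambda).$$
*It preserves compact objects and sends $\mathcal O$ to the image of $\mathcal W$.*

Over $\mathrm{LSt}$, nilpotent singular support means perfect (Corollary 2.3), so this is the conjecture over $V$. The left side also equals $\operatorname{QCoh}(\mathrm{Par}_{V,\Lambda})$, and so has a standard $t$-structure.

**Theorem 1.2.** *The equivalence $\mathbb L^V$ carries the standard $t$-structure to the perverse $t$-structure.*

Zou proves this when $\Lambda$ is a field, and extends it to flat $\mathbb Z_\ell$-algebras [Zou25, §7]. Here $\Lambda$ is arbitrary.

The core of Zou's proof is a computation of the stalks of Hecke operators [Zou25, §5], which follows Nguyen's work with $\overline{\mathbb Q}_\ell$-coefficients [Ngu]. It is a nested induction over modifications of vector bundles. It uses the Hodge–Newton decomposition of local shtuka spaces, separate arguments for the modifications to which that decomposition does not apply, and the modular representation theory of inner forms of $\mathrm{GL}_n$. None of these is needed below. With $\overline{\mathbb Q}_\ell$-coefficients, Hansen and Mann [HM] prove the whole conjecture for $\mathrm{GL}_n$, conditionally on a compatibility with Eisenstein series. We do not use their work.

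### Structure of the proof

It suffices to treat the fibre $\mathcal D_\varphi$ of $\mathcal D(\mathrm{Bun}_n)$ at one point $\varphi$ of $\mathrm{LSt}$. There the standard Hecke operator decomposes as
$$T=\bigoplus_c\varphi_c\otimes t_c,$$
with commuting autoequivalences $t_1,\dots,t_r$. The part of $\mathcal D_\varphi$ supported on the trivial bundle is generated by one irreducible representation $\Pi_0$. We must show that the objects $t^\chi\Pi_0$, for $\chi\in\mathbb Z^r$, are mutually orthogonal and generate.

For each nonempty proper subset $S\subset\{1,\dots,r\}$ we define a constant term functor $F_S$, and show that it commutes with every $t_c$ up to shift. The rest follows quickly.

* **Orthogonality.** If $\chi(c)<0$, a nonzero stalk of $t^\chi\Pi_0$ at the trivial bundle would be detected by $F_{\{c\}}$. It would then give a subbundle of $\mathcal O^n$ of positive degree.
* **Generation.** By induction on $n$, an object orthogonal to all $t^\chi\Pi_0$ has no constant terms. So all its translates live on semistable bundles, and the only semistable bundle of degree zero is trivial.
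* **$t$-exactness.** The shifts in the commutation rule are exactly the perverse shifts.

The reduction to fibres and the use of local Langlands in families are taken from [Zou25], which attributes the former to [AGKRRV]. So is the idea of deducing $t$-exactness from characteristic zero and from Hansen's theorem on irreducible parameters.

Filtering a Hecke correspondence by its position relative to a flag is an old idea [BG, FGV]. On the Fargues–Fontaine curve it was used by Anschütz and Le Bras for averaging functors [AL], and by Hamann for Eisenstein series at generic toral parameters [Ham]. A general compatibility of constant terms with Hecke operators is announced in [HHS]. We need only its simplest case, which we prove. Our contribution is the observation that this case implies both theorems directly.

### Notations and conventions

* Categories are stable $\infty$-categories, functors are derived, and $\operatorname{Hom}$ is the mapping complex. The *top degree* of a complex is the largest degree in which it has cohomology.
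* The base ring is $\Lambda_0$ unless another is indicated. The letter $k$ denotes an algebraically closed field over $\Lambda_0$.
* We have $\mathrm{Par}_n=Y/\mathrm{GL}_n$ and $Z_n=Y/\!/\mathrm{GL}_n$, where $Y=Z^1(W_E,\mathrm{GL}_n)$. Both $Y$ and $Z_n$ are disjoint unions of flat affine schemes of finite type, and $Z_n(k)$ is the set of semisimple parameters [FS, VIII.1, VIII.3]. The tautological bundle on $\mathrm{Par}_n$, with its $W_E$-action, is $\mathcal V$.
* A point $b$ of $\mathrm{Bun}_n$ is a bundle $\mathcal E_b$, and $b=1$ is the trivial bundle. Its stratum has inclusion $i_b$ and category of sheaves $\mathcal D(G_b(E))$. If the slopes are $\lambda_1\ge\dots\ge\lambda_n$, put $d(b)=\sum_{i<j}(\lambda_i-\lambda_j)$.
* A sheaf $A$ is *perverse connective* if $i_b^*A$ lies in degrees $\le d(b)$ for all $b$. On $\mathcal D^V$ this condition is imposed Zariski locally on $V$.
* We write $\langle j\rangle=[j](j/2)$. Class field theory is normalized so that $|\cdot|$ corresponds to the twist $(1)$.

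We use the following results. The last one enters only in Theorem 1.2.

**(R1) Six functors.** As in [HHS] and [Zou26], we use the motivic six-functor formalism of [Sch], base changed to $\Lambda$ along the étale realization. For torsion $\Lambda$ this is the étale formalism. On $\mathrm{Bun}_n$ and its strata it gives the lisse categories of [FS], with their Hecke operators. It satisfies excision, which is the reason for using it.

For a cohomologically smooth map $f$, the functor $f^*$ has a left adjoint $f_\natural$, which commutes with base change. If $f$ is Zariski open in a projective bundle of relative dimension $e$, then $f_\natural=f_!\langle2e\rangle$. If $f$ is a torsor under a vector bundle, then $f_\natural f^*=\mathrm{id}$.

**(R2) The spectral action** [FS, IX.1, IX.2, IX.5, X.0.1]. Perfect complexes on $\mathrm{Par}_n$ act on $\mathcal D(\mathrm{Bun}_n)$, preserving compact objects. Let $\mathrm{Hck}$ classify inclusions $\mathcal E\subset\mathcal E'$ whose cokernel is a line bundle on a divisor $x\in\mathrm{Div}^1$. Let $h$ and $h'$ be the maps recording $\mathcal E$ and $(\mathcal E',x)$. Then $\mathcal V$ acts, $W_E$-equivariantly, by
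$$T=h'_\natural h^*\langle1-n\rangle .$$
Here sheaves on $\mathrm{Bun}_n\times\mathrm{Div}^1$ are viewed as $W_E$-equivariant sheaves on $\mathrm{Bun}_n$. The *parameter* of an irreducible representation $\rho$ of $G_b(E)$ is the point of $Z_n$ through which $\mathcal O(Z_n)$ acts on $i_{b!}\rho$.

**(R3) Levi subgroups** [FS, VII.7.10, IX.6.2, IX.7.2, IX.7.3]. Let $n=a+m$. Let $P=MN$ be the stabilizer of $E^a\subset E^n$, with $M=\mathrm{GL}_a\times\mathrm{GL}_m$. Then $\mathcal D(\mathrm{Bun}_M)=\mathcal D(\mathrm{Bun}_a)\otimes\mathcal D(\mathrm{Bun}_m)$, compatibly with Hecke operators. Define
$$\iota\colon Z_M=Z_a\times Z_m\to Z_n,\qquad(\psi_1,\psi_2)\mapsto\psi_1(-m/2)\oplus\psi_2(a/2).$$

1. If $\sigma$ has parameter $\psi$, then all constituents of the unnormalized induction $\operatorname{Ind}_P^{\mathrm{GL}_n}\sigma$ have parameter $\iota(\psi)$.
2. Let $\theta=(\mathcal F,\mathcal Q)\in\mathrm{Bun}_M$, with all slopes of $\mathcal F$ larger than all slopes of $\mathcal Q$, and let $\mathcal E_b=\mathcal F\oplus\mathcal Q$. Then $G_b=M_\theta$, and $\mathcal O(Z_n)$ acts on representations of this group through $\iota^*\colon\mathcal O(Z_n)\to\mathcal O(Z_M)$.

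**(R4) Local Langlands in families** [Hel, §5], [HeMo, Corollary 7.7], [DHKM, §5]. Let $Z^\circ$ be a connected component of $Z_n$. The corresponding summand $W^\circ$ of the Gelfand–Graev representation is finitely generated and projective, and $\mathcal O(Z^\circ)\to\operatorname{End}(W^\circ)$ is an isomorphism. The map of Helm and Moss agrees with that of (R2) by [FS, IX.7.4]. These statements descend from $W(\overline{\mathbb F}_\ell)[\sqrt q]$ by faithful flatness.

**(R5) Genericity.** An irreducible $k$-representation of $\mathrm{GL}_n(E)$ whose parameter is of Langlands–Shahidi type is a quotient of the Gelfand–Graev representation.

Indeed, it is a constituent of a normalized induction $\sigma_1\times\dots\times\sigma_r$ of supercuspidal representations. Their parameters are the $\varphi_c$, by (R3), [FS, IX.7.4] and [Vig01]. No $\sigma_c$ is isomorphic to $\sigma_{c'}|\det|$ with $c'\neq c$, so the induction is irreducible [Zel, Theorem 4.2], [MS, Théorème 7.24]. It and its contragredient are generic, being induced from generic representations [Vig96, III.1].

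**(R6) Irreducible parameters in characteristic zero** [Han, Theorem 1.8]. Let $\pi$ be a supercuspidal irreducible $\overline{\mathbb Q}_\ell$-representation of $\mathrm{GL}_n(E)$. Then the image of $i_{1!}\pi$ under the Hecke operator of any representation of the dual group is concentrated in degree $0$.

## 2. Parameters of Langlands–Shahidi type

**Lemma 2.1.** *The locus $\mathrm{LSt}\subset Z_n$ is open.*

*Proof.* The semisimplification of a parameter fails to be of Langlands–Shahidi type exactly when there are subrepresentations $U_0\subset U_1\subset U_2\subset U_3$ and a nonzero equivariant map $U_1/U_0\to(U_3/U_2)(j)$ with $|j|\le1$. Up to scaling, these data form a projective $Y$-scheme. Its image in $Y$ is closed and invariant, so its image in $Z_n$ is closed. ∎

A *local chart* is the strict henselization $R$ of an affine open subscheme of $\mathrm{LSt}$ at a closed point. Its residue field is $\overline{\mathbb F}_\ell$ or $\overline{\mathbb Q}_\ell$. The local charts form a faithfully flat family, and every geometric point of $\mathrm{LSt}$ factors through one of them.

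The next proof uses matrix units in the manner of [BC, §1.4].

**Lemma 2.2.** *Let $(R,\mathfrak m,k)$ be a local chart with closed point $\varphi=\bigoplus_{c=1}^r\varphi_c$, and let $n_c=\dim\varphi_c$. Then*
$$\mathrm{Par}_R:=\mathrm{Par}_n\times_{Z_n}\operatorname{Spec}R\cong B\mathbb G_{m,R}^r,\qquad\mathcal V\cong\bigoplus_c\Phi_c\otimes\mathcal L_c .$$
*Here the $\mathcal L_c$ are the tautological line bundles and $\Phi_c\colon W_E\to\mathrm{GL}_{n_c}(R)$ lifts $\varphi_c$. At every geometric point of $R$, the $\Phi_c$ specialize to the irreducible constituents of the parameter.*

*Proof.* By flatness, $\mathcal O(\mathrm{Par}_R)=R$. The $\varphi_c$ are irreducible and distinct, so $k[W_E]\to\prod_cM_{n_c}(k)$ is surjective. Choose $u\in R[W_E]$ such that $\varphi(u)$ is diagonal with distinct entries.

The characteristic polynomial of $u$ on $\mathcal V$ has coefficients in $R$. By Hensel's lemma it has $n$ roots in $R$, distinct modulo $\mathfrak m$. So $\mathcal V$ is a sum of eigenline bundles $\mathcal V_1,\dots,\mathcal V_n$, whose projectors are polynomials in $u$.

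Suppose $i$ and $j$ lie in the same block. Lift the two matrix units at $(i,j)$ and $(j,i)$ to $R[W_E]$, and compose with the projectors. This gives maps $\mathcal V_i\rightleftarrows\mathcal V_j$ whose composite is an element of $R$ congruent to $1$. They are therefore isomorphisms, and $\mathcal V\cong\bigoplus_c\mathcal L_c^{\oplus n_c}$ for line bundles $\mathcal L_c$.

Trivializing the $\mathcal L_c$ gives a basis of $\mathcal V$. Hence $\mathrm{Par}_R=\operatorname{Spec}(B)/\mathbb G_m^r$, where $\operatorname{Spec}B$ is a closed subscheme of $Y\times_{Z_n}\operatorname{Spec}R$ on which $u$ acts by a diagonal matrix. The ring $B$ is noetherian and $\mathbb Z^r$-graded, with $B_0=R$. It is generated over $R$ by the matrix entries of the universal representation. The entries in the diagonal blocks have degree $0$, and distinct off-diagonal blocks have distinct nonzero degrees. The point $\varphi$ is fixed by $\mathbb G_m^r$, so its ideal is $\mathfrak n=\mathfrak m\oplus\bigoplus_{\chi\ne0}B_\chi$.

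We claim that $B_\chi\subset\mathfrak n^2$ for $\chi\ne0$. Otherwise there is a graded surjection $B\to k[\epsilon]/\epsilon^2$ with $\deg\epsilon=\chi$. This is a deformation $\varphi+\epsilon\delta$, with $\delta\neq0$ concentrated in one off-diagonal block $(c,c')$.

The representation $\varphi_c\otimes\varphi_{c'}^\vee$ has $H^0=0$ by hypothesis, and $H^2=0$ by hypothesis and local duality. Its Euler characteristic is zero [FS, VIII.2], so $H^1=0$ as well. Thus $\delta=[y,\varphi(-)]$ for a matrix $y$ in the same block. Since $u$ acts diagonally, $\delta(u)=0$. So $y$ commutes with $\varphi(u)$, which forces $y=0$. This contradiction proves the claim.

Let $J$ be the ideal generated by the $B_\chi$ with $\chi\ne0$. The claim gives $J=\mathfrak nJ$, so the annihilator of $J$ is not contained in $\mathfrak n$. The annihilator is graded, and hence contains a unit of $R$. Therefore $J=0$ and $B=R$.

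Finally, $R[W_E]\to\prod_cM_{n_c}(R)$ is surjective by Nakayama's lemma. This gives the last assertion. ∎

**Corollary 2.3.** *For an open $V\subset\mathrm{LSt}$,*
$$\operatorname{IndPerf}^{\rm qc}(\mathrm{Par}_n)\otimes_{\operatorname{QCoh}(Z_n)}\operatorname{QCoh}(V)=\operatorname{QCoh}(\mathrm{Par}_V)=\operatorname{IndPerf}^{\rm qc}(\mathrm{Par}_V).$$
*The second equality persists after base change to $\Lambda$. Over $V$, the nilpotent singular support condition is the zero section.*

*Proof.* We may assume that $V$ lies in one component of $Z_n$, so that it is quasi-affine. By Lemma 2.2 and flat base change, pushforward along $\mathrm{Par}_V\to V$ is exact. Hence perfect complexes on $\mathrm{Par}_V$ are compact.

Tensor products of copies of $\mathcal V$ and $\mathcal V^\vee$ generate $\operatorname{QCoh}(\mathrm{Par}_V)$, because on a local chart every monomial in the $\mathcal L_c^{\pm1}$ is a summand of such a product. This proves the second equality, also over $\Lambda$. The generators come from $\mathrm{Par}_n$, and Hom complexes between perfect complexes commute with the flat base change $V\to Z_n$. This proves the first equality.

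By Lemma 2.2, every geometric point $\varphi$ of $\mathrm{Par}_V$ is semisimple. The fibre of the stack of singularities at $\varphi$ is the space of equivariant maps $\varphi\to\varphi(1)$ [FS, VIII.2]. Such a map is block diagonal, and by Schur's lemma each block is zero or invertible. If it is nilpotent, it is zero. ∎

By [FS, VIII.2.9], a coherent complex over $V$ thus has nilpotent singular support exactly when it is perfect.

## 3. Reduction to a single parameter

For $\varphi\in\mathrm{LSt}(k)$, put
$$\mathcal D_\varphi=\mathcal D(\mathrm{Bun}_n)\otimes_{\operatorname{QCoh}(Z_n)}\mathrm{Mod}_k .$$
An object of $\mathcal D_\varphi$ is a sheaf with a module structure over the $\mathcal O(Z_n)$-algebra $k$. Its stalks are those of the underlying object of $\mathcal D(\mathrm{Bun}_n,k)$. Excision triangles, and truncations on a stratum, carry this module structure along. The cohomology of each stalk is killed by the maximal ideal $\mathfrak m_\varphi$ of $\varphi$. Conversely, a representation of $G_b(E)$ killed by $\mathfrak m_\varphi$ defines an object of $\mathcal D_\varphi$.

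By Section 2, $\operatorname{QCoh}(B\mathbb G_{m,k}^r)$ acts on $\mathcal D_\varphi$. Let $t_c$ be the autoequivalence $\mathcal L_c*-$, and put $t^\chi=\prod_ct_c^{\chi(c)}$ for $\chi\in\mathbb Z^r$. Lemma 2.2 and (R2) give a $W_E$-equivariant isomorphism
$$T(A)\cong\bigoplus_c\varphi_c\otimes_kt_c(A).\tag{1}$$
In particular, $t_c$ raises the degree of the bundles in the support by one.

Let $\Pi_0\in\mathcal D_\varphi$ be the image of $\mathcal W$, and put $\Pi_\chi=t^\chi\Pi_0$. These objects are compact by (R4). The fibre of $\mathbb L^V$ at $\varphi$ is
$$\mathbb L_\varphi\colon\prod_{\chi\in\mathbb Z^r}\mathrm{Mod}_k\to\mathcal D_\varphi,\qquad(C_\chi)\mapsto\bigoplus_\chi C_\chi\otimes_k\Pi_\chi .$$

**Lemma 3.1.** *If every $\mathbb L_\varphi$ is an equivalence, then Theorem 1.1 holds.*

*Proof.* Both sides of the theorem arise from the case $\Lambda=\Lambda_0$ by base change, so we assume $\Lambda=\Lambda_0$. We may also assume that $V$ lies in one component of $Z_n$.

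By Corollary 2.3, (R2) and (R4), the functor $\mathbb L^V$ is well defined, linear, and preserves compact objects. Since $\operatorname{QCoh}(V)$ is rigid, its right adjoint is $\operatorname{QCoh}(V)$-linear and preserves colimits. So the unit and counit commute with passage to fibres, and their cones have zero fibres.

The residue fields of a noetherian scheme generate its derived category under colimits [Nee]. Hence an object of a $\operatorname{QCoh}(V)$-linear category whose geometric fibres all vanish is zero. ∎

**Lemma 3.2.** *We have $\Pi_0=i_{1!}\pi$, where $\pi$ is the unique irreducible representation of $\mathrm{GL}_n(E)$ with parameter $\varphi$, and $\operatorname{End}(\Pi_0)=k$. For every $A\in\mathcal D_\varphi$,*
$$i_1^*A\cong\operatorname{Hom}(\Pi_0,A)\otimes_k\pi .$$

*Proof.* The trivial stratum is open, so $\operatorname{Hom}(\Pi_0,A)=\operatorname{Hom}(W^\circ,i_1^*A)$. By (R4), the functor $\operatorname{Hom}(W^\circ,-)$ is exact and
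$$\operatorname{End}(\Pi_0)=\operatorname{End}(W^\circ)\otimes_{\mathcal O(Z^\circ)}k=k.$$
A nonzero representation killed by $\mathfrak m_\varphi$ has an irreducible subquotient with parameter $\varphi$. By (R5), it is therefore not annihilated by $\operatorname{Hom}(W^\circ,-)$.

It follows that $i_1^*\Pi_0$ is concentrated in degree $0$ and has length one. It also follows that the cone of $\operatorname{Hom}(\Pi_0,A)\otimes\Pi_0\to A$ has zero stalk at $1$. This is the displayed formula, which implies the uniqueness of $\pi$. ∎

## 4. Constant terms and Hecke operators

Let $n=a+m$ with $a,m>0$. The stack $\mathrm{Bun}_P$ classifies exact sequences of bundles
$$0\to\mathcal F\to\mathcal E\to\mathcal Q\to0,\qquad\operatorname{rk}\mathcal F=a,\quad\operatorname{rk}\mathcal Q=m.$$
Let $\mathfrak p\colon\mathrm{Bun}_P\to\mathrm{Bun}_n$ record $\mathcal E$, and let $\mathfrak q\colon\mathrm{Bun}_P\to\mathrm{Bun}_M$ record $(\mathcal F,\mathcal Q)$. The map $\mathfrak q$ is cohomologically smooth [HHS, §2.1]. Put
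$$\mathrm{CT}=\mathfrak q_\natural\mathfrak p^* .$$

**Lemma 4.1.** *Let $\theta=(\mathcal F,\mathcal Q)$, where no slope of $\mathcal F$ is smaller than a slope of $\mathcal Q$. Let $\mathcal E_b=\mathcal F\oplus\mathcal Q$, and let $P_b=M_\theta N_b$ be the stabilizer of $\mathcal F$ in $G_b$. Then $i_\theta^*\mathrm{CT}(A)$ is the unnormalized Jacquet module $(i_b^*A)_{N_b}$.*

*Proof.* The bundle $\mathcal Q^\vee\otimes\mathcal F$ has nonnegative slopes, so extensions of $\mathcal Q$ by $\mathcal F$ split locally. The preimage under $\mathfrak q$ of the stratum $\theta$ is therefore the classifying stack of the group of automorphisms of $\mathcal E_b$ preserving $\mathcal F$.

This group is the semidirect product of $P_b(E)$ with an iterated extension of positive Banach–Colmez spaces. As for the strata of $\mathrm{Bun}_n$, the second factor does not affect the category of sheaves ([FS, III.5.1, V.2], [Sch, §3]). So that category is $\mathcal D(P_b(E))$. Under this identification $\mathfrak p^*$ is restriction and $\mathfrak q^*$ is inflation. The left adjoint of inflation is the Jacquet functor. ∎

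Let $T_1$ and $T_2$ be the standard Hecke operators of the two factors of $M$. The next proposition is the only computation with modifications in this paper.

**Proposition 4.2.** *There is a $W_E$-equivariant exact triangle, natural in $A$,*
$$T_1\mathrm{CT}(A)\langle-m\rangle\to\mathrm{CT}(TA)\to T_2\mathrm{CT}(A)\langle a\rangle .$$

*Proof.* Let $\mathcal Y$ classify a point $(\mathcal E\subset\mathcal E',x)$ of $\mathrm{Hck}$ together with a sequence $0\to\mathcal F'\to\mathcal E'\to\mathcal Q'\to0$ in $\mathrm{Bun}_P$. The map $g\colon\mathcal Y\to\mathrm{Bun}_P\times\mathrm{Div}^1$ that forgets $\mathcal E$ is the projective bundle of hyperplanes in the fibre $\mathcal E'_x$. Let $B$ be the pullback of $A$ along the map recording $\mathcal E$. By base change,
$$\mathfrak p^*TA=g_\natural B\langle1-n\rangle .$$

Let $\mathcal Y_2\subset\mathcal Y$ be the closed locus where $\mathcal F'\subset\mathcal E$. It is the bundle of hyperplanes in $\mathcal Q'_x$, and has codimension $a$. Let $\mathcal Y_1$ be its complement. Write $g_i$ and $B_i$ for the restrictions to $\mathcal Y_i$. Excision and (R1) give a triangle
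$$g_{1\natural}B_1\to g_\natural B\to g_{2\natural}B_2\langle2a\rangle.\tag{2}$$

On each $\mathcal Y_i$, both $\mathcal F=\mathcal E\cap\mathcal F'$ and $\mathcal Q=\mathcal E/\mathcal F$ are vector bundles. On $\mathcal Y_1$, the inclusion $\mathcal F\subset\mathcal F'$ has colength one and $\mathcal Q=\mathcal Q'$. On $\mathcal Y_2$, we have $\mathcal F=\mathcal F'$ and the inclusion $\mathcal Q\subset\mathcal Q'$ has colength one.

Let $\mathrm{Hck}_i$, with its maps $h_i$ and $h'_i$, be the correspondence on $\mathrm{Bun}_M$ defining $T_i$. Recording $\mathcal F\subset\mathcal E$ and the modification of $(\mathcal F,\mathcal Q)$ gives maps
$$f_i\colon\mathcal Y_i\to\mathrm{Bun}_P\times_{\mathrm{Bun}_M,\,h_i}\mathrm{Hck}_i .$$
A point in a fibre of $f_i$ is a choice of $\mathcal E'$, that is, of a line in $\mathcal E(x)/\mathcal E$.

* For $i=1$ this must be the given line $\mathcal F'/\mathcal F$. So $f_1$ is an isomorphism.
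* For $i=2$ it can be any lift of the given line $\mathcal Q'/\mathcal Q\subset\mathcal Q(x)/\mathcal Q$. So $f_2$ is a torsor under a vector bundle of rank $a$.

In both cases $f_{i\natural}f_i^*=\mathrm{id}$, and $B_i$ is the pullback of $\mathfrak p^*A$ from the first factor. Moreover $\mathfrak q\circ g_i$ is the composite of $f_i$, the projection to $\mathrm{Hck}_i$, and $h'_i$. Base change for $\mathfrak q_\natural$ now gives
$$\mathfrak q_\natural g_{i\natural}B_i=h'_{i\natural}h_i^*\mathrm{CT}(A).$$
This equals $T_1\mathrm{CT}(A)\langle a-1\rangle$ for $i=1$, and $T_2\mathrm{CT}(A)\langle m-1\rangle$ for $i=2$. Apply $\mathfrak q_\natural\langle1-n\rangle$ to (2). ∎

Now fix $\varphi=\bigoplus_c\varphi_c\in\mathrm{LSt}(k)$ and a nonempty proper subset $S\subset\{1,\dots,r\}$. Let $a=\sum_{c\in S}n_c$ and $m=n-a$. Put
$$\varphi^S=\Big(\bigoplus_{c\in S}\varphi_c(m/2),\ \bigoplus_{c\notin S}\varphi_c(-a/2)\Big)\in Z_M(k).$$
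Both entries are of Langlands–Shahidi type. The points of $Z_M$ above $\varphi$ are exactly the $\varphi^S$ with $\sum_{c\in S}n_c=a$.

The fibre $\mathcal D_{\varphi^S}$ of $\mathcal D(\mathrm{Bun}_M)$ is the tensor product of the fibres for the two factors. It carries autoequivalences $t_1,\dots,t_r$. The functor $t_c$ raises $\deg\mathcal F$ by one if $c\in S$, and raises $\deg\mathcal Q$ by one otherwise. Define $F_S$ to be the $k$-linear composite
$$F_S\colon\mathcal D_\varphi\to\mathcal D(\mathrm{Bun}_n,k)\xrightarrow{\mathrm{CT}}\mathcal D(\mathrm{Bun}_M,k)\to\mathcal D_{\varphi^S},$$
where the first functor is forgetful and the last takes the fibre at $\varphi^S$.

**Corollary 4.3.** *For every $\chi\in\mathbb Z^r$,*
$$F_S\,t^\chi\cong t^\chi F_S[-s(\chi)],\qquad s(\chi)=m\sum_{c\in S}\chi(c)-a\sum_{c\notin S}\chi(c).$$

*Proof.* Insert (1), for $\mathrm{GL}_n$ and for the two factors of $M$, into Proposition 4.2. The Tate twists cancel, and we obtain a $W_E$-equivariant triangle
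$$\bigoplus_{c\in S}\varphi_c\otimes t_cF_S(A)[-m]\to\bigoplus_c\varphi_c\otimes F_S(t_cA)\to\bigoplus_{c\notin S}\varphi_c\otimes t_cF_S(A)[a].$$
Fix $c$. Choose $e\in k[W_E]$ acting as a projector of rank one on $\varphi_c$ and as zero on the other constituents. Inverting $e$ is an exact functor, and it kills one of the two outer terms. What remains is a natural isomorphism
$$F_St_c\cong t_cF_S[-m]\quad(c\in S),\qquad F_St_c\cong t_cF_S[a]\quad(c\notin S).$$
Since the $t_c$ are invertible, the general case follows. ∎

**Lemma 4.4.** *The complex $i_1^*F_S(\Pi_0)$ is nonzero, with top degree $0$. For $A\in\mathcal D_\varphi$, we have $i_1^*F_S(A)=0$ if and only if $i_1^*A=0$.*

*Proof.* By Lemma 4.1, $i_1^*F_S(A)$ is the derived fibre of $(i_1^*A)_N$ at $\varphi^S$.

Lemma 3.2, applied to the factors of $M$, gives an irreducible representation $\sigma$ of $M(E)$ with parameter $\varphi^S$. The representation $\operatorname{Ind}_P^{\mathrm{GL}_n}\sigma$ has finite length. By (R3)(1) and Lemma 3.2, all its constituents are isomorphic to $\pi$, so it contains $\pi$. Frobenius reciprocity gives a surjection $\pi_N\to\sigma$. Hence the derived fibre of $\pi_N$ at $\varphi^S$ has $H^0\ne0$, and it has no cohomology in positive degrees.

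The second assertion follows, because $i_1^*A$ is a direct sum of shifts of $\pi$. ∎

## 5. Proof of the equivalence

**Lemma 5.1.** *If $\chi\ne0$, then $i_1^*\Pi_\chi=0$.*

*Proof.* The sheaf $\Pi_\chi$ lives on bundles of degree $\sum_c\chi(c)$, so we may assume that this sum is zero. Then $r\ge2$, and $\chi(c)<0$ for some $c$. Take $S=\{c\}$.

The bundle $\mathcal O^n$ has no subbundle of positive degree. Hence $F_S(\Pi_0)$ is supported where $\deg\mathcal F\le0$. By Corollary 4.3, $F_S(\Pi_\chi)$ is supported where $\deg\mathcal F\le\chi(c)<0$. So $i_1^*F_S(\Pi_\chi)=0$, and Lemma 4.4 applies. ∎

**Lemma 5.2.** *If $A\in\mathcal D_\varphi$ and $F_S(A)=0$ for all $S$, then $A$ is supported on semistable bundles. In particular, this holds for every $A$ when $r=1$.*

*Proof.* Suppose that $i_b^*A\ne0$ with $\mathcal E_b$ not semistable. Write $\mathcal E_b=\mathcal F\oplus\mathcal Q$, with all slopes of $\mathcal F$ larger than all slopes of $\mathcal Q$, and let $\theta=(\mathcal F,\mathcal Q)$. Then $N_b$ is trivial, so $i_\theta^*\mathrm{CT}(A)=i_b^*A$ by Lemma 4.1.

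This nonzero object has a nonzero fibre at some geometric point of $Z_{M,k}$, as in the proof of Lemma 3.1. By (R3)(2), its cohomology is killed by $\iota^*\mathfrak m_\varphi$, so the point lies above $\varphi$. It is therefore some $\varphi^S$, and $F_S(A)\ne0$. ∎

**Theorem 5.3.** *For every $\varphi\in\mathrm{LSt}(k)$, the functor $\mathbb L_\varphi$ is an equivalence.*

*Proof.* We have $\operatorname{Hom}(\Pi_\chi,\Pi_{\chi'})=\operatorname{Hom}(\Pi_0,\Pi_{\chi'-\chi})$. By Lemmas 3.2 and 5.1, this is $k$ if $\chi=\chi'$ and zero otherwise. The $\Pi_\chi$ are compact, so $\mathbb L_\varphi$ is fully faithful.

It remains to show that an object $A$ right orthogonal to all $\Pi_\chi$ is zero. By Lemma 3.2, the hypothesis says that $i_1^*t^\chi A=0$ for all $\chi$. We argue by induction on $n$.

For each $S$, the induction hypothesis and (R3) give
$$\mathcal D_{\varphi^S}\simeq\prod_{\chi\in\mathbb Z^r}\mathrm{Mod}_k,\tag{3}$$
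with generators $\Pi'_\chi=t^\chi\Pi'_0$, where $\Pi'_0$ is extended by zero from the trivial $M$-bundle. By Corollary 4.3 and Lemma 4.4, $i_1^*t^\chi F_S(A)=0$ for all $\chi$. So $F_S(A)$ is right orthogonal to all $\Pi'_\chi$, and hence is zero.

The same argument applies to each $t^\chi A$. By Lemma 5.2, all the $t^\chi A$ are supported on semistable bundles.

If $A$ were nonzero on bundles of some degree $d$, then $t_1^{-d}A$ would have a nonzero stalk at a semistable bundle of degree zero. That bundle is trivial, contrary to the hypothesis. ∎

Together with Lemma 3.1, this proves Theorem 1.1.

## 6. $t$-exactness

For $\chi\in\mathbb Z^r$, let $b_\chi$ be the direct sum over $c$ of the semistable bundles of rank $n_c$ and degree $\chi(c)$.

**Lemma 6.1.** *For every $\varphi\in\mathrm{LSt}(k)$ and every $\chi$, we have $\Pi_\chi\cong i_{b!}\rho[-e]$ for some point $b$, some integer $e$, and some irreducible representation $\rho$ of $G_b(E)$.*

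*Proof.* By Theorem 5.3, every nonzero map to $\Pi_\chi$ in $\mathcal D_\varphi$ has a section. So in any exact triangle $A\to\Pi_\chi\to A'$, the object $\Pi_\chi$ is a summand of $A$ or of $A'$.

Applied to excision triangles, this shows that $\Pi_\chi$ is supported on one stratum. Applied to truncation triangles, it shows that the stalk there is a single representation $\rho$, placed in one degree. The inclusion of a nonzero subrepresentation of $\rho$ has a section, so $\rho$ is irreducible. ∎

**Proposition 6.2.** *If $k=\overline{\mathbb Q}_\ell$, then $b=b_\chi$ and $e=d(b_\chi)$ in Lemma 6.1.*

*Proof.* We use induction on $r$. If $r=1$, then $b=b_\chi$ by Lemma 5.2. By (1), $\Pi_\chi$ is a summand of the image of $i_{1!}\pi$ under a Hecke operator, so $e=0$ by (R6).

Let $r\ge2$. Choose $c$ with $\chi(c)/n_c$ maximal, and take $S=\{c\}$. Using (3), write $F_S(\Pi_0)=\bigoplus_\eta C_\eta\otimes\Pi'_\eta$. By Corollary 4.3, $C_\eta$ is a shift of $\operatorname{Hom}(\Pi'_0,F_S\Pi_{-\eta})$. This vanishes for $\eta\ne0$, by Lemmas 5.1 and 4.4. The complex $C_0$ is nonzero with top degree $0$, by Lemma 4.4. Applying Corollary 4.3 again gives
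$$F_S(\Pi_\chi)\cong C_0\otimes\Pi'_\chi[-s(\chi)].$$

Let $\mathcal F$ be the summand of $\mathcal E_{b_\chi}$ indexed by $c$, let $\mathcal Q$ be the sum of the others, and put $\theta=(\mathcal F,\mathcal Q)$. By induction, $\Pi'_\chi$ lives on $\theta$ in degree $d(\mathcal F)+d(\mathcal Q)$. So $i_\theta^*F_S(\Pi_\chi)$ is nonzero, with top degree
$$d(\mathcal F)+d(\mathcal Q)+m\deg\mathcal F-a\deg\mathcal Q=d(b_\chi).$$

By the choice of $c$, Lemma 4.1 applies to $\theta$. It identifies the same stalk with the derived fibre at $\varphi^S$ of a Jacquet module of $i_{b_\chi}^*\Pi_\chi$. Hence $b=b_\chi$. The Jacquet module of $\rho$ has finite length, so by Nakayama's lemma its derived fibre, being nonzero, has top degree $0$. Therefore $e=d(b_\chi)$. ∎

*Proof of Theorem 1.2.* For a point $b$ and an open pro-$p$ subgroup $K\subset G_b(E)$, put
$$\Gamma_{b,K}(A)=(i_b^*A)^K[d(b)].$$
This functor is corepresented by a compact object [FS, VII.7]. A sheaf $A$ is perverse connective exactly when all $\Gamma_{b,K}(A)$ are connective.

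Let $R$ be a local chart. By Theorem 1.1 and Lemma 2.2, the base change of $\mathcal D(\mathrm{Bun}_n)$ to $R$ is $\prod_\chi\mathrm{Mod}_R$, with compact generators $\Pi_{\chi,R}$. So $\Gamma_{b,K}(\Pi_{\chi,R})$ is a perfect complex of $R$-modules. Its fibre at a geometric point is $\Gamma_{b,K}(\Pi_\chi)$ for the corresponding parameter.

By Lemma 6.1, the closed fibre has cohomology in at most one degree. The complex is therefore a shift of a finite free module. Since $Z_n$ is flat and locally of finite type over $\Lambda_0$, the ring $R$ has a $\overline{\mathbb Q}_\ell$-point. Applying Proposition 6.2 at that point gives:

> $(*)$ The complex $\Gamma_{b,K}(\Pi_{\chi,R})$ is a finite free $R$-module in degree $0$. It is zero if $b\ne b_\chi$, and nonzero if $b=b_\chi$ and $K$ is small enough.

Now let $C=(C_\chi)$ be a graded complex of $R\otimes_{\Lambda_0}\Lambda$-modules. Then
$$\Gamma_{b,K}(\mathbb LC)=\bigoplus_\chi C_\chi\otimes_R\Gamma_{b,K}(\Pi_{\chi,R}).$$
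By $(*)$, $\mathbb LC$ is perverse connective if and only if $C$ is connective. Connectivity on both sides can be checked on the faithfully flat family of local charts. So $\mathbb L^V$ identifies the connective parts of the two $t$-structures, and an equivalence with this property is $t$-exact. ∎

## 7. Applications

The proof also gives the local statements from which the applications in [Zou25, §8] are derived, including torsion vanishing for Shimura varieties.

**Corollary 7.1.** *Let $V\subset\mathrm{LSt}$ be open and let $\Lambda$ be a $\Lambda_0$-algebra.*

1. *The category $\mathcal D^V(\mathrm{Bun}_n,\Lambda)$ is the product of its subcategories supported on single strata. In particular, $i_{b!}=i_{b*}$ over $V$.*
2. *The Hecke operator of any representation of the dual group on a finite projective module is perverse $t$-exact on $\mathcal D^V(\mathrm{Bun}_n,\Lambda)$.*
3. *For every $\varphi\in\mathrm{LSt}(k)$, we have $\Pi_\chi\cong i_{b_\chi!}\rho_\chi[-d(b_\chi)]$ with $\rho_\chi$ irreducible. The sum $\bigoplus_\chi\Pi_\chi$ is a Hecke eigensheaf with eigenvalue $\varphi$.*

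*Proof.* For (1), we must show that there are no maps from a compact object on one stratum to an object on another. This can be checked on local charts. There, by $(*)$, the objects supported on $b$ are those built from the $\Pi_{\chi,R}$ with $b_\chi=b$, and different $\chi$ are orthogonal.

For (2), the Hecke operator corresponds under $\mathbb L^V$ to tensoring with a vector bundle. Apply Theorem 1.2.

For (3), combine $(*)$ with Lemma 6.1. The sum corresponds to the pushforward of $k$ along $\operatorname{Spec}k\to B\mathbb G^r_{m,k}$, so it is an eigensheaf by the projection formula. ∎
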